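# Learning from Ambiguous Information without Dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a decision maker who holds a single belief, and revises it one signal at a time, can learn from ambiguous information whose interpretation changes over time. Full-Bayesian, maximum likelihood and conditional maximum likelihood updating all fail on some sources that identify the state. With three or more states, so does every non-dilating, order-independent extension of Bayes' rule. We introduce the conditional least favorable rule (CLF) and show that it succeeds. CLF never dilates, and it obeys nearly the same bound as Bayes' rule on the probability of discrediting the true state. From every identified menu of sources, it learns at the highest speed that any reliable method can guarantee, even one with perfect recall. We compute this speed, which solves Chernoff's sequential design problem under ambiguity to first order. A dated version of CLF learns whenever learning is possible, and from a repeated source it attains the best error exponent in all decision problems at once.

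*Keywords*: ambiguous information; non-dilation; learning; order independence; sequential design

*JEL Codes*: C44, D81, D83

## 1 Introduction

Information is ambiguous when its receiver entertains several accounts of how it was generated. Such information seldom comes only once. Reviews, forecasts and test results accumulate, and their accuracy need not be the same from one to the next. A theory of updating should therefore say whether, and how fast, a decision maker (henceforth DM) finds out the truth.

The usual model, full-Bayesian updating (FB), applies Bayes' rule under every interpretation. It can dilate a single prior into a set of posteriors, which ambiguity averse subjects do not appear to do (Shishkin and Ortoleva, 2023). Tang (2020) proposes the conditional maximum likelihood rule (CML), which always returns one posterior. That paper shows that CML is order independent, studies learning in a binary example, and names Wald's sequential problem as a natural use. It also shows that a CML agent is very easy to manipulate. This leaves open whether a DM can keep a single belief without paying for it in accuracy or speed. We show that he can, and that he must give up order independence to do so.

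The following example shows the difficulty. A coin is tossed once. Every day an informant reports the outcome, and the report is correct with probability $4/7$. Each report is written in one of three colors. All that is known about the colors is that, whatever the outcome, each of the six messages has probability between $1/14$ and $2/7$.

A DM who ignores the color learns the outcome. However, every message has the same range of likelihoods under heads as under tails. Hence CML and the maximum likelihood rule (ML) keep the prior forever, while FB widens the interval of odds every day.

Our rule works differently. It attaches to each state a number, the *doubt* about that state, which increases with the odds against it. Before seeing the signal, the DM settles on one signal distribution for each state. Given the posteriors that these distributions induce, the one chosen for state $s$ must maximize the expected posterior doubt about $s$. He then applies Bayes' rule. We call this the conditional least favorable rule (CLF).

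Our main results are in Section 4. We let nature choose a new interpretation in every period, knowing the whole history. Theorem 1 shows that CLF is unlikely ever to discredit the true state $s$. It also shows that a CLF agent who chooses among a menu $\mathcal M$ of sources drives the probability of the false states to zero at an exponential rate of at least

$$R_s=\min_{w\in\Delta(S\setminus\{s\})}\ \max_{\mathcal C\in\mathcal M}\ \min_{c\in\overline{\mathcal C}}\ \sum_{t\ne s}w(t)\,D(c_s\|c_t).$$

Here $\overline{\mathcal C}$ collects the signal distributions that source $\mathcal C$ allows in each state, and $D$ is relative entropy. Theorem 2 shows that no reliable method can guarantee more, however much it remembers. The rule does not depend on the menu, the horizon or the DM's payoffs. Theorem 3 treats information that arrives exogenously.

Section 5 applies CLF to sequential design, to signals of unknown accuracy and to persuasion. Section 6 explains why existing rules fail. Independence of irrelevant signals, an axiom shared by FB, ML and CML, precludes learning (Theorem 4). Order independence is compatible with learning if and only if there are two states, and even then it is incompatible with reliable learning at the optimal speed (Theorem 5).

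**Related Literature.** FB is axiomatized by Pires (2002), and ML by Gilboa and Schmeidler (1993) and Cheng (2022). Gul and Pesendorfer (2018) propose a non-dilating rule for totally monotone capacities. Cripps (2019) characterizes order-independent rules without ambiguity.

Epstein and Schneider (2007) and Reshidi, Thereze and Zhang (2025) show that ambiguity can persist when signals are heterogeneous. Cheng (2023) shows that ML can discard the true process and proposes revisions based on the empirical distribution. Frick, Iijima and Ishii (working paper) rank updating rules by asymptotic payoffs and obtain an optimal rule. Che, Li and Luo (2026) study minimax-regret beliefs. As we understand them, the last two papers take the unknown signal structure to be fixed over time and update on the whole sample. In our model it varies, and the current belief is the DM's only record of past signals.

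Least favorable distributions come from robust statistics (Huber and Strassen, 1973). For two convex hypotheses and an adaptive adversary, optimal exponents are found by Brandão, Harrow, Lee and Peres (2020) and, for sequential tests, by Modak, Bakshi, Dey and Prabhakaran (2025). The latter track two separate likelihood ratios. Closest to our rule are Fauß, Zoubir and Poor (2020). They allow several hypotheses and let the least favorable distributions depend on past data, through the value function of a given testing problem. None of these papers has a choice among sources. Without ambiguity, that choice is studied by Chernoff (1959), Nitinawarat, Atia and Veeravalli (2013) and Naghshvar and Javidi (2013). To our knowledge, both the formula for $R_s$ and its attainment by a single posterior are new.

Several of our tools have precedents. The fixed point in Section 3 resembles defensive forecasting (Vovk, Takemura and Shafer, 2005) and the robust Bayes construction of Grünwald and Dawid (2004). Our reliability bound is of the kind used for e-posteriors (Grünwald, 2023). The proofs also borrow from approachability (Blackwell, 1956), the method of mixtures (Robbins, 1970) and variable drift analysis (Johannsen, 2010).

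Sections 2 and 3 set out the framework and the rule. Sections 4 to 6 contain the results just described, and Section 7 concludes. Proofs not given in the text are collected in Section 8.

## 2 Framework

### 2.1 Sources and Updating Rules

For a finite set $X$, let $\Delta(X)$ be the set of distributions on $X$, and $\Delta^o(X)$ the set of those with full support. Write $D(p\|q)=\sum_x p(x)\log\frac{p(x)}{q(x)}$. The state space $S$ has $m+1\ge2$ elements.

A *source* consists of a finite signal set $\Theta$ and a nonempty, compact and convex set $\mathcal C\subseteq\Delta^o(\Theta)^S$. Each $c=(c_s)_{s\in S}\in\mathcal C$ is an interpretation of the signals. The source is *unambiguous* if $\mathcal C$ is a singleton. A prior together with a source is a simple prior set in the sense of Tang (2020), with all probabilities positive.

Let $\mathcal C_s=\{c_s:c\in\mathcal C\}$ and $\overline{\mathcal C}=\prod_s\mathcal C_s$. The source *separates* $s$ and $t$ if $\mathcal C_s\cap\mathcal C_t=\emptyset$. For $\mu\in\Delta^o(S)$ and $c\in\overline{\mathcal C}$, the Bayes posterior is

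$$\mu^{c,\theta}(s)=\frac{\mu(s)c_s(\theta)}{\sum_t\mu(t)c_t(\theta)}.$$

An *updating rule* assigns a posterior $\Gamma(\mu,\mathcal C,\theta)\in\Delta^o(S)$ to each belief, source and signal, and agrees with Bayes' rule on unambiguous sources. Non-dilation is thus part of the definition. CML is the rule that replaces $c_s(\theta)$ in Bayes' formula with $\max_{p\in\mathcal C_s}p(\theta)$.

### 2.2 Learning

In each period the DM consults a source and observes a signal. A *history* lists the sources and signals so far. A *policy* assigns to each history a finitely supported lottery over sources. A *scenario for $s$* assigns to each history and each source $\mathcal C$ a distribution in $\mathcal C_s$, from which the next signal is drawn. A policy and a scenario determine a probability $\mathbb P$ on infinite histories.

A *method* is a policy together with a belief $\nu_n\in\Delta(S)$ that may depend in any way on the first $n$ periods. An updating rule and a prior $\mu_0$ generate the particular beliefs $\mu_n=\Gamma(\mu_{n-1},\mathcal C^n,\theta_n)$.

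A method *learns* if $\nu_n(s)\to1$ almost surely, for every $s$ and every scenario for $s$. A rule *learns from a source* if it learns, from every prior, when that source is always consulted.

A *menu* $\mathcal M$ is a finite set of sources. It is *identified* if every two states are separated by one of its sources. A single source is identified if it separates every two states. Identification is necessary for learning, since otherwise two states have scenarios with the same distribution over histories.

Any belief that converges can be made to converge faster by raising its odds to a power. To compare speeds, we must exclude such overconfidence.

**Definition 1.** A method is *reliable* if for each $\alpha\in(0,1)$ there is a constant $K$ such that $\mathbb P(\nu_n(s)\le\epsilon)\le K\epsilon^\alpha$ for all $n$, all $\epsilon>0$, all $s$ and all scenarios for $s$.

Without ambiguity, Bayes' rule is reliable. Indeed, $1/\mu_n(s)$ is then a martingale in state $s$, so

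$$\mathbb P(\mu_n(s)\le\epsilon\text{ for some }n)\le\epsilon/\mu_0(s).\tag{1}$$

## 3 Model

### 3.1 Least Favorable Interpretations

For each state $s$, let $Y_s:\Delta^o(S)\to\mathbb R$ be a continuous function, the doubt about $s$. We say that $c\in\overline{\mathcal C}$ is *least favorable* at $(\mu,\mathcal C)$ if

$$\sum_\theta p(\theta)\,Y_s(\mu^{c,\theta})\le\sum_\theta c_s(\theta)\,Y_s(\mu^{c,\theta})\qquad\text{for all }s\in S\text{ and }p\in\mathcal C_s.\tag{2}$$

The DM updates with $c$ on both sides of (2). On the left, the signal comes from an arbitrary $p$. On the right, it comes from the distribution that he assumes. Being wrong about the interpretation therefore never raises his expected doubt about the true state.

**Proposition 1.** *A least favorable interpretation exists at every $(\mu,\mathcal C)$.*

*Proof.* Map $c\in\overline{\mathcal C}$ to $\prod_s\arg\max_{p\in\mathcal C_s}\sum_\theta p(\theta)Y_s(\mu^{c,\theta})$. This correspondence has nonempty convex values and a closed graph. Kakutani's fixed point theorem applies. ∎

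### 3.2 CLF Updating

We now specify the doubts. Let

$$h(r)=\begin{cases}\exp\big(-\sqrt{\log(1/r)}\big)&\text{if }0<r\le1/e,\\ \sqrt{r/e}&\text{if }r\ge1/e.\end{cases}$$

An *index* is a function $g=h+k$, where $k$ takes one of two forms:

$$k(r)=\lambda r\ \text{ with }\lambda>0\quad\text{(linear index)},\qquad k(r)=\int_{1/r}^\infty\frac{h'(x)}{x}\,dx\quad\text{(dual index)}.$$

The term $h$ governs how fast false states are discarded, and $k$ protects a true state that has become unlikely. The doubt about $s$ is

$$Y_s(\mu)=\sum_{t\ne s}g\Big(\frac{\mu(t)}{\mu(s)}\Big).\tag{3}$$

**Definition 2.** An updating rule is *CLF* with index $g$ if, for each $(\mu,\mathcal C)$, there is an interpretation $c$, least favorable for the doubts (3), such that $\Gamma(\mu,\mathcal C,\theta)=\mu^{c,\theta}$ for all $\theta$.

Like CML, CLF depends on a source only through the sets $\mathcal C_s$. Unlike CML, it uses one experiment for all signals. The prior is therefore an average of the posteriors, and no act on $S$ loses value after every signal. For such acts, this is the property "not all news is bad news" of Gul and Pesendorfer (2018), which CML violates. In the introductory example, treating the color as pure noise is least favorable.

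Our results hold for both indices and for any selection of least favorable interpretations. The linear index gives the sharper reliability bound. The dual index removes the need for a selection.

**Proposition 2.** *With the dual index, the least favorable interpretations are the maximizers of a concave function on $\overline{\mathcal C}$, and they all give the same posteriors. The CLF rule is then unique. It is continuous in the belief and, for a given signal set, in the source (in the Hausdorff metric).*

## 4 Characterization

### 4.1 The Optimal Speed of Learning

Fix an identified menu $\mathcal M$. For $w\in\Delta(S\setminus\{s\})$, let

$$I_s(\mathcal C,w)=\min_{c\in\overline{\mathcal C}}\sum_{t\ne s}w(t)D(c_s\|c_t),\qquad R_s=\min_w\max_{\mathcal C\in\mathcal M}I_s(\mathcal C,w).$$

The function $I_s$ is continuous in $w$. Every $w$ puts weight at least $1/m$ on some state, and some source separates that state from $s$. Hence $R_s>0$. For a single source, $R_s$ is the least relative entropy between a point of $\mathcal C_s$ and a point of some other $\mathcal C_t$.

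The DM's choice of source also depends only on his current belief $\mu$. Let $s^*$ be a most likely state, let $r_t=\mu(t)/\mu(s^*)$, and let $w(t)$ be proportional to $r_th'(r_t)$ for $t\ne s^*$. With probability

$$\pi(\mu)=\big(1-\log(1-\mu(s^*))\big)^{-1/2},$$

the *greedy policy* draws a source uniformly from $\mathcal M$. Otherwise it takes a source that maximizes $I_{s^*}(\cdot,w)$. Ties are broken by a fixed order.

**Theorem 1.** *Let the DM follow CLF from a prior $\mu_0$, and fix a state $s$. The following hold in every scenario for $s$, with constants that do not depend on the scenario.*

*(i) (Reliability.) For each $\alpha\in(0,1)$ there is a constant $K$ such that, under every policy and for all $\epsilon>0$,*

$$\mathbb P(\mu_n(s)\le\epsilon\text{ for some }n)\le K\epsilon^\alpha.$$

*With the linear index and $\lambda=m/\delta$, this probability is at most $(1+\delta)\epsilon/\mu_0(s)$.*

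*(ii) (Consistency.) Suppose that a given source separates $s$ and $t$, and that the policy consults it with probability bounded away from zero after every history. Then $\mu_n(t)\to0$ almost surely.*

*(iii) (Speed.) Under the greedy policy for an identified menu,*

$$\liminf_{n\to\infty}-\frac1n\log(1-\mu_n(s))\ge R_s\quad\text{almost surely}.$$

*Moreover, let $\tau_\epsilon$ be the first date at which $\mu_n(s)\ge1-\epsilon$. There is a constant $K'$ such that, for all $\epsilon\le1/2$,*

$$\mathbb E\,\tau_\epsilon\le\frac{\log(1/\epsilon)}{R_s}+K'\sqrt{\log(1/\epsilon)}.$$

Part (i) recovers the Bayesian bound (1) up to a factor arbitrarily close to one. It holds even if an adversary picks both the sources and their interpretations. The next theorem shows that the speed in part (iii) cannot be improved.

**Theorem 2.** *For every identified menu and every state $s$, there is a scenario for $s$ in which every reliable method that uses the menu satisfies*

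$$\limsup_{n\to\infty}-\frac1n\log(1-\nu_n(s))\le R_s\quad\text{almost surely}.$$

The idea behind Theorem 1(iii) is as follows. By (2), the doubt about the true state falls in expectation at least as much as it would if the chosen interpretation were correct. What remains is a calculation about Bayes' rule, in which the shape of $h$ matters.

As a function of log odds, $h$ is flat enough that its expected change is governed by relative entropy. A power of the odds would give a smaller Rényi divergence instead. Yet $h$ is steep enough that the sum (3) tracks the strongest rival of $s$, whichever rival nature helps. Near certainty, $(\log Y_s)^2$ approximates $-\log(1-\mu(s))$, and it rises in expectation by almost $R_s$ per period.

One might expect to obtain the optimal speed by replacing each relative entropy in the unambiguous formula with its worst case. This is incorrect.

**Example 1.** There are three states and three sources with binary signals. Table 1 gives the probability of the high signal.

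**Table 1**

| | $s$ | $s'$ | $s''$ |
|---|---|---|---|
| $A$ | $0.5$ | $0.6$ | $0.5$ |
| $B$ | $0.5$ | $0.5$ | $0.6$ |
| $C$ | $[0.1,\,0.9]$ | $0.1$ | $0.9$ |

Source $C$ separates $s$ from neither rival. Worst cases taken pair by pair therefore assign it no value and give the speed $d/2$, where $d=\frac12\log\frac{25}{24}$.

Let $v$ be the smaller of the two weights in $w$. The better of $A$ and $B$ yields $(1-v)d$. The function $I_s(C,\cdot)$ is concave and nonnegative, and it equals $\log\frac53>\frac12$ at equal weights. Thus $I_s(C,w)\ge v$, and

$$R_s\ge\min_v\max\{(1-v)d,\,v\}=\frac{d}{1+d}>0.97\,d.$$

Source $C$ nearly doubles the speed. Nature can make $s$ look like either rival, but not like both at once.

### 4.2 Exogenous Information

Suppose now that a fixed sequence of sources $\mathcal C^1,\mathcal C^2,\dots$ is consulted in order. The sources may become arbitrarily uninformative, and they need not identify the state. We let the DM's doubts depend on the date. He still keeps no record of past signals other than his belief.

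For $\beta\in[0,1]$, let

$$\rho_{st}(\mathcal C,\beta)=\max_{p\in\mathcal C_s,\,q\in\mathcal C_t}\sum_\theta p(\theta)^{1-\beta}q(\theta)^\beta,\qquad\rho^n_{st}(\beta)=\prod_{i=1}^n\rho_{st}(\mathcal C^i,\beta).$$

Fix positive weights $\omega_\beta$, summing to one, on the rationals in $(0,1]$. At date $n$, *dated CLF* applies Bayes' rule to an interpretation that is least favorable for

$$Y^n_s(\mu)=\sum_{t\ne s}\sum_\beta\frac{\omega_\beta}{\rho^n_{st}(\beta)}\Big(\frac{\mu(t)}{\mu(s)}\Big)^\beta.$$

A *decision problem* has finitely many actions and a utility that depends on the action and the state. We assume that each state $s$ has a unique optimal action $a(s)$, and that $a(\cdot)$ is not constant. The *error* of a strategy at date $n$ is the supremum, over states $s$ and scenarios for $s$, of the probability that it does not choose $a(s)$.

**Theorem 3.** *Dated CLF is reliable and has the following properties.*

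*(i) If any method learns from the sequence $\mathcal C^1,\mathcal C^2,\dots$, then dated CLF does.*

*(ii) Suppose that $\mathcal C^n=\mathcal C$ for all $n$, and let $\chi_{st}=-\log\min_{\beta\in[0,1]}\rho_{st}(\mathcal C,\beta)$. In every decision problem, maximizing expected utility under $\mu_n$ has error $e^{-n\chi+o(n)}$, where*

$$\chi=\min\{\chi_{st}:a(s)\ne a(t)\}.$$

*Every strategy has error at least $e^{-n\chi+o(n)}$.*

Each exponent $\chi_{st}$ is familiar from tests between two hypotheses. The content of part (ii) is that one posterior, formed without knowledge of the payoffs, attains all of them together. Moscarini and Smith (2002) study this exponent for unambiguous information.

## 5 Application

### 5.1 Sequential Design

The DM consults sources from an identified menu until he is ready to name the state. A *procedure* consists of a policy, a stopping time and a guess. It has *level* $\epsilon$ if, for every $s$ and every scenario for $s$, it stops and names $s$ with probability at least $1-\epsilon$. Without ambiguity, this is the problem of Chernoff (1959). With one unambiguous source and two states, it is Wald's problem.

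**Proposition 3.** *(i) For every procedure of level $\epsilon$ and every $s$, there is a scenario for $s$ in which the expected duration is at least*

$$\frac{(1-\epsilon)\log(1/\epsilon)-\log2}{R_s}.$$

*(ii) Let the DM follow CLF with the linear index $\lambda=m/\delta$ and use the greedy policy. Let him stop and name a state once its probability is at least $1-\epsilon\min_t\mu_0(t)/(1+\delta)$. This procedure has level $\epsilon$. As $\epsilon\to0$, its expected duration is at most $(1+o(1))\log(1/\epsilon)/R_s$, uniformly over states $s$ and scenarios for $s$.*

Thus stopping at a threshold belief, as a Bayesian would, is optimal to first order in every state simultaneously.

### 5.2 Signals of Unknown Accuracy

Let there be two states and two signals. Signal $\theta_i$ occurs in state $i$ with a probability in $[L,H]$, where $0<L<H<1$ and $H+L\ge1$. Write $x=c_1(\theta_1)$ and $y=c_2(\theta_1)$.

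If $x>y$, each state is more in doubt after the other state's signal. Condition (2) then requires $x=L$ and $y=1-L$, which is possible only if $L>1/2$. If $x<y$, it requires $x=H$ and $y=1-H$, which contradicts $H>1/2$. Finally, $x=y$ is possible only if $L\le1/2$.

Hence CLF updates as if the accuracy were $\max\{L,1/2\}$. When $H+L=1$, the belief does not move, in line with Shishkin and Ortoleva (2023). When $H+L>1$, it moves less than it would at the known accuracy $(H+L)/2$. This is the under-reaction found by Liang (2019). CLF therefore accommodates both findings used to motivate CML.

### 5.3 Information Design

Consider the judge of Kamenica and Gentzkow (2011). His prior odds of guilt are $r_0$, and he convicts once they reach $\bar r>r_0$. With unambiguous information, the best that a prosecutor can do is to convict the guilty for sure and the innocent with probability $r_0/\bar r$.

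Against CML she can convict everyone, in the spirit of Theorem 3 of Tang (2020). Take $N$ signals that are uniform under innocence. Under guilt, allow every distribution that gives each signal probability at least $1/(2N)$. After any signal, CML multiplies the odds of guilt by more than $N/2$.

Against CLF with the linear index, she may use any sequence of ambiguous sources and control their interpretations. The doubt about innocence is a nonnegative supermartingale when the defendant is innocent, by (4) below. The innocent are therefore convicted with probability at most

$$\frac{g(r_0)}{g(\bar r)}\le\frac{r_0}{\bar r}+\frac{h(r_0)}{\lambda\bar r}.$$

Her gain from ambiguity vanishes as $\lambda$ grows.

## 6 Discussion

### 6.1 Independence of Irrelevant Signals

The *likelihood set* of a signal $\theta$ is $\{(c_s(\theta))_{s\in S}:c\in\mathcal C\}$. Tang's axiom of independence of irrelevant signals (IIS) requires that the posterior after $\theta$ depend on the source only through this set. FB, ML and CML satisfy it, and so does the relative maximum likelihood rule of Cheng (2022).

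In this subsection only, beliefs may be sets of distributions. Learning then means that all their elements concentrate on the true state.

**Theorem 4.** *Every rule that satisfies IIS fails to learn from some identified source.*

*Proof.* Let $\Theta=S\times\{1,2,3\}$ and $v=1/(3|S|+1)$. Let $\mathcal C_s$ consist of the distributions $p$ such that:

- $p(\theta)\in[v/2,2v]$ for all $\theta$;
- the block $\{t\}\times\{1,2,3\}$ has probability $4v$ if $t=s$, and $3v$ otherwise.

The source $\mathcal C=\prod_s\mathcal C_s$ is identified. Within a block, the probabilities can be $v(2,\frac12,\frac12)$ or $v(2,\frac32,\frac12)$, according to its total, in any order. So every signal has the likelihood set $[v/2,2v]^S$.

Obtain $\mathcal C'$ by exchanging $\mathcal C_s$ and $\mathcal C_t$ for two states $s\ne t$. By IIS, the two sources produce the same beliefs along every sequence of signals. Independent draws from some $p\in\mathcal C_s$ form a scenario for $s$ under $\mathcal C$ and a scenario for $t$ under $\mathcal C'$. The beliefs cannot converge to both states. ∎

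### 6.2 Order Independence

An updating rule is *order independent* if, for all beliefs, sources and signals,

$$\Gamma\big(\Gamma(\mu,\mathcal C,\theta),\mathcal C',\theta'\big)=\Gamma\big(\Gamma(\mu,\mathcal C',\theta'),\mathcal C,\theta\big).$$

CML has this property. The next theorem does not assume IIS or continuity.

**Theorem 5.** *(i) If $|S|\ge3$, there is an identified source from which no order-independent rule learns.*

*(ii) If $|S|=2$, some order-independent rule learns from every identified source.*

*(iii) If $|S|=2$, there is an identified source on which no order-independent rule is both reliable and guarantees the speeds $R_s$ of Theorem 1(iii).*

The source in part (i) is simple. Three states are arranged in a circle, and the signal names one of them. Under one interpretation it names the true state with probability $0.8$. Under the other it names the next state with probability $0.6$. The remaining probability is split equally.

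An order-independent DM must give each signal a fixed weight for each state, and no such weights work for this source. The obstruction is the one that makes some finite properties of a distribution impossible to elicit (Lambert and Shoham, 2009). CLF escapes it because its reading of a signal depends on the current belief. For a DM who carries a single belief, order effects can thus be necessary for learning.

## 7 Conclusion

A DM who faces ambiguous information can keep a single belief and still learn reliably at the best speed that can be guaranteed. To do so, he has to give up IIS and order independence. CLF achieves this while retaining non-dilation and under-reaction.

Our results assume finitely many states and signals with positive probabilities, and optimality is asymptotic and in the worst case. Two questions remain open. The first is whether the dependence on the date in Theorem 3 can be removed. The second is to characterize CLF by axioms on preferences.

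## 8 Appendix

### 8.1 Appendix A: Proofs for Sections 3 to 5

We use Ville's inequality: a nonnegative supermartingale with initial value $x_0$ ever reaches $x>0$ with probability at most $x_0/x$. We also use the strong law for bounded martingale differences. Only finitely many histories of each length have positive probability, so variables determined by a fixed date are integrable.

**Lemma 1.** *The function $h$ is continuously differentiable, strictly increasing and strictly concave, with $h(0+)=0$. For either index, $k$ is increasing and concave, and $0<k\le bh^2$ for some constant $b$. For the dual index, $k(r)\ge r^{1-o(1)}$ as $r\to\infty$.*

*Proof.* For $r=e^{-z^2}$ with $z>1$, we have

$$h(r)=e^{-z},\qquad rh'(r)=\frac{e^{-z}}{2z},\qquad r^2h''(r)=\frac{e^{-z}}4\big(z^{-2}+z^{-3}-2z^{-1}\big)<0.$$

At $r=1/e$, the value and the derivative agree with those of $\sqrt{r/e}$. This proves the claims about $h$.

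Since $z^2\ge2z-1$, we have $r\le e\,h(r)^2$ for $r\le1/e$. Equality holds for $r\ge1/e$. This settles the linear index.

For the dual index, $k'(r)=h'(1/r)/r$. Hence $k(r)=\sqrt{r/e}$ for $r\le e$, and

$$k'(r)=\frac{e^{-\sqrt{\log r}}}{2\sqrt{\log r}}\quad\text{for }r\ge e.$$

So $k$ is increasing and concave, and $k(r)\ge rk'(r)=r^{1-o(1)}$. For $r=e^{-z^2}\le1/e$, we have $k/h^2=e^{2z-(z^2+1)/2}\le e^{3/2}$. For $r\ge1/e$, concavity and $k(1/e)=1/e$ give $k(r)\le r=e\,h(r)^2$. ∎

*Proof of Proposition 2.* Let $\phi(r)=r\int_r^\infty h(x)x^{-2}dx$. Differentiating and integrating by parts gives

$$\phi'(r)=k(1/r),\qquad\phi(r)-r\phi'(r)=h(r).$$

In particular, $\phi$ is strictly concave. The function $(x,y)\mapsto x\phi(y/x)$ is therefore concave, and strictly so between points with different ratios $y/x$. Hence

$$F(c)=\sum_\theta\sum_s\sum_{t\ne s}\mu(s)c_s(\theta)\,\phi\Big(\frac{\mu(t)c_t(\theta)}{\mu(s)c_s(\theta)}\Big)$$

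is concave on $\overline{\mathcal C}$. Any two of its maximizers have the same ratios $c_t(\theta)/c_s(\theta)$, and thus the same posteriors.

Let $r$ be the posterior odds of $t$ against $s$ after $\theta$. The term indexed by $(s,t)$ contributes $\mu(s)h(r)$ to $\partial F/\partial c_s(\theta)$. The term indexed by $(t,s)$ contributes $\mu(s)k(r)$. So

$$\partial F/\partial c_s(\theta)=\mu(s)Y_s(\mu^{c,\theta}).$$

Condition (2) is thus the first-order condition for maximizing $F$ on the product set $\overline{\mathcal C}$, which is necessary and sufficient. Continuity follows from the maximum theorem, because the posterior is constant on the set of maximizers. ∎

For the proof of Theorem 1, fix the true state $s$. Write $r_t=\mu(t)/\mu(s)$, $Y=Y_s(\mu)$ and $Y_n=Y_s(\mu_n)$. Let $\mathbb E_n$ denote expectation given the first $n$ periods. Define

$$J(r;p,q)=h(r)-\sum_\theta p(\theta)\,h\Big(r\frac{q(\theta)}{p(\theta)}\Big).$$

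By Jensen's inequality, $J\ge0$, with strict inequality if $p\ne q$. If $c$ is least favorable and $p\in\mathcal C_s$, then (2) and the concavity of $k$ give

$$\sum_\theta p(\theta)Y_s(\mu^{c,\theta})\le\sum_{t\ne s}\sum_\theta c_s(\theta)\,g\Big(r_t\frac{c_t(\theta)}{c_s(\theta)}\Big)\le Y-\sum_{t\ne s}J(r_t;c_s,c_t).$$

Let $G_n\ge0$ be the average of the last sum, at belief $\mu_n$, over the policy's lottery. In every scenario for $s$,

$$\mathbb E_nY_{n+1}\le Y_n-G_n.\tag{4}$$

Given finitely many sources, let $B$ bound $|\log(c_i(\theta)/c_j(\theta))|$ over these sources, all $c\in\overline{\mathcal C}$, all states $i,j$ and all signals.

**Lemma 2.** *Let $p\in\mathcal C_s$ and $q\in\mathcal C_t$.*

*(a) If $\mathcal C$ separates $s$ and $t$, then for each $\underline r>0$ there is $\kappa>0$, independent of $p$ and $q$, such that $J(r;p,q)\ge\kappa\sqrt r$ for all $r\ge\underline r$.*

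*(b) If $r=e^{-z^2}$ with $z>0$ and $z^2\ge2B+2$, then*

$$J(r;p,q)\ge\frac{e^{-z}}{2z}D(p\|q)-\frac{B^2e^B}{2}\cdot\frac{e^{-z}}{z^2}.$$

*Proof.* (a) For $r\ge e^B$, we have $J=\sqrt{r/e}\,\big(1-\sum_\theta\sqrt{p(\theta)q(\theta)}\big)$. The last factor is bounded away from zero on $\mathcal C_s\times\mathcal C_t$. For the remaining values of $r$, the function $J$ is continuous and positive on a compact set.

(b) Let $\hat h(x)=h(e^x)$. If $|x+z^2|\le B$, then $y=\sqrt{-x}$ satisfies $y^2\ge z^2/2\ge1$ and $|y-z|\le B/z\le B$. Hence

$$\hat h''(x)=\frac{e^{-y}}4\big(y^{-2}+y^{-3}\big)\le\frac{e^Be^{-z}}{z^2}.$$

Expand $\hat h$ to second order around $-z^2$, where its derivative is $e^{-z}/(2z)$. The increment $\log(q(\theta)/p(\theta))$ is at most $B$ in absolute value and has mean $-D(p\|q)$ under $p$. The claim follows. ∎

Under the greedy policy, $G_n=G(\mu_n)$ is a function of the current belief.

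**Lemma 3.** *There are $K_0>0$ and $y_0\in(0,1)$ such that $G(\mu)\ge\gamma(Y)$ for all $\mu$, where*

$$\gamma(y)=\frac{R_s\,y}{2(K_0-\log y)}\ \text{ for }y\le y_0,\qquad\gamma(y)=\gamma(y_0)\ \text{ for }y\ge y_0.$$

*Proof.* First let $Y$ be small, and put $Z=-\log Y$. All $O(\cdot)$ terms below are uniform in $\mu$. Since $h(r_t)\le Y$, we can write $r_t=e^{-z_t^2}$ with $z_t\ge Z$. So $s$ is the most likely state, $1-\mu(s)\le me^{-Z^2}$, and $\pi(\mu)=O(1/Z)$.

Let $X=\sum_{t\ne s}e^{-z_t}$. By Lemma 1,

$$X\le Y\le X+bX^2.\tag{5}$$

The function $v\mapsto v/\log(1/v)$ is convex on $(0,1)$. Jensen's inequality and (5) give

$$A:=\sum_{t\ne s}\frac{e^{-z_t}}{2z_t}\ge\frac{X}{2\log(m/X)}=\frac{Y}{2Z}\big(1-O(1/Z)\big).$$

The greedy weights are $w(t)=e^{-z_t}/(2z_tA)$. For the source that maximizes $I_s(\cdot,w)$, every $c\in\overline{\mathcal C}$ satisfies $\sum_tw(t)D(c_s\|c_t)\ge R_s$. By Lemma 2(b), this source has

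$$\sum_{t\ne s}J(r_t;c_s,c_t)\ge R_sA-O(Y/Z^2).$$

It is consulted with probability $1-O(1/Z)$, and the other sources contribute nonnegative amounts. Hence $G(\mu)\ge\frac{R_sY}{2Z}(1-O(1/Z))$. So there are $K_0>0$ and $y_1\in(0,1)$ such that

$$G(\mu)\ge\frac{R_sY}{2(K_0+Z)}\quad\text{whenever }Y\le y_1.\tag{6}$$

Now let $Y\ge y_1$, and let $t\ne s$ have the largest odds $r=r_t$. Since $Y\le mg(r)$ and $g(0+)=0$, we have $r\ge\underline r$ for some fixed $\underline r\in(0,1)$. Both $\mu(s)$ and $\mu(t)$ are at least $\underline r/(1+mr)$. One of these two states is not $s^*$, so $1-\mu(s^*)\ge\underline r/(1+mr)$.

A source that separates $s$ and $t$ is consulted with probability at least $\pi(\mu)/|\mathcal M|$. By Lemma 2(a), with $\kappa$ minimized over $t$,

$$G(\mu)\ge\frac{\kappa\sqrt r}{|\mathcal M|}\Big(1+\log\frac{1+mr}{\underline r}\Big)^{-1/2}.$$

The right side is continuous and positive on $[\underline r,\infty)$, and it diverges as $r\to\infty$. So it has a positive infimum.

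The bound in (6) is increasing in $Y$ and vanishes as $Y\to0$. Choose $y_0\le y_1$ so small that its value at $y_0$ is below this infimum. ∎

*Proof of Theorem 1.* (i) By (4), $Y_n$ is a nonnegative supermartingale. With the linear index, the supermartingale $1+Y_n/\lambda$ is at least $1/\mu_n(s)$. Since $h(r)\le1+r$, its initial value is at most $(1+m/\lambda)/\mu_0(s)$. Ville's inequality gives the stated bound.

With the dual index, $\mu_n(s)\le\epsilon\le1/2$ implies that some $r_t$ is at least $1/(2m\epsilon)$. Then $Y_n\ge k(1/(2m\epsilon))$. Apply Ville's inequality and the last claim of Lemma 1.

(ii) Summing (4) gives $\mathbb E\sum_nG_n\le Y_0$. Fix $\underline r>0$. By Lemma 2(a), $G_n$ exceeds a positive constant whenever $\mu_n(t)/\mu_n(s)\ge\underline r$. Almost surely this happens only finitely often. Since $\underline r$ is arbitrary, $\mu_n(t)\to0$.

(iii) Let $T(y)=\int_y^{y_0}dx/\gamma(x)$. Since $\gamma$ is positive, continuous and nondecreasing, $T$ is decreasing and convex. Therefore

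$$T(Y_{n+1})\ge T(Y_n)+\zeta_n,\qquad\text{where }\zeta_n=\frac{Y_n-Y_{n+1}}{\gamma(Y_n)}.\tag{7}$$

By (4) and Lemma 3, $\mathbb E_n\zeta_n\ge1$.

We next bound $T(Y_n)$ in terms of $U_n=-\log(1-\mu_n(s))$. Some rival has odds at least $e^{-U_n}/m$ against $s$, so $Y_n\ge\exp\big(-\sqrt{U_n+1+\log m}\big)$. Also, $T(y)\le(K_0-\log y)^2/R_s$ for $y\le y_0$, and $T(y)\le0$ for $y\ge y_0$. Hence

$$T(Y_n)\le\frac{\big(K_0+\sqrt{U_n+1+\log m}\big)^2}{R_s}.\tag{8}$$

*Expected time.* By (7), $T(Y_n)-n$ is a submartingale. So

$$\mathbb E(n\wedge\tau_\epsilon)\le\mathbb E\,T(Y_{n\wedge\tau_\epsilon})-T(Y_0).$$

Each period raises $U_n$ by at most $B$, so $U_{n\wedge\tau_\epsilon}\le\max\{U_0,\log(1/\epsilon)+B\}$. Insert this in (8) and let $n\to\infty$. The bound on $\mathbb E\,\tau_\epsilon$ follows.

*Almost sure rate.* Fix $\bar y>0$. We claim that $\zeta_n$ is uniformly bounded on $\{Y_n\le\bar y\}$.

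Suppose first that $Y_n$ is small, and use the notation of Lemma 3. Each $z_t$ changes by at most $B/Z$, so $X$ changes by at most $X(e^{B/Z}-1)$. By (5), $|Y_{n+1}-Y_n|=O(Y_n/Z)=O(\gamma(Y_n))$.

Otherwise $\gamma(Y_n)$ is bounded away from zero. Since $g$ is positive, increasing and concave, $0\le Y_{n+1}\le e^BY_n\le e^B\bar y$. This proves the claim.

Apply the strong law to $(\zeta_n-\mathbb E_n\zeta_n)\mathbf 1\{Y_n\le\bar y\}$. By (7), $\liminf T(Y_n)/n\ge1$ almost surely on the event $\{\sup_nY_n\le\bar y\}$. By Ville's inequality, the probability of this event tends to one as $\bar y\to\infty$. Now (8) gives $\liminf U_n/n\ge R_s$ almost surely. ∎

*Proof of Theorem 2.* Let $w$ attain the minimum that defines $R_s$. For each $\mathcal C\in\mathcal M$, choose $c^{\mathcal C}\in\overline{\mathcal C}$ attaining $I_s(\mathcal C,w)$, which is at most $R_s$. For each state $i$, consider the scenario that uses $c^{\mathcal C}_i$ whenever $\mathcal C$ is consulted. Given the method's policy, call its law $\mathbb P_i$.

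The policy's probabilities cancel in likelihood ratios. So the log-likelihood ratio of $\mathbb P_s$ to $\mathbb P_t$ after $n$ periods is

$$\Lambda^t_n=\sum_{j=1}^n\log\frac{c_s^{\mathcal C^j}(\theta_j)}{c_t^{\mathcal C^j}(\theta_j)}.$$

Under $\mathbb P_s$, the process $\sum_tw(t)\Lambda^t_n$ has bounded increments with conditional means at most $R_s$. Fix $\eta>0$. By the strong law, almost surely, for every large $n$ some $t\ne s$ has $\Lambda^t_n\le n(R_s+\eta)$.

Choose $\alpha<1$ with $\alpha(R_s+2\eta)>R_s+\eta$. A change of measure and reliability in state $t$ give

$$\mathbb P_s\Big(\Lambda^t_n\le n(R_s+\eta),\ \nu_n(t)\le e^{-n(R_s+2\eta)}\Big)\le e^{n(R_s+\eta)}\,Ke^{-\alpha n(R_s+2\eta)}.$$

The right side is summable. By the Borel–Cantelli lemma, almost surely $1-\nu_n(s)>e^{-n(R_s+2\eta)}$ for all large $n$. Let $\eta\to0$. ∎

*Proof of Theorem 3.* For each $n$, the numbers $\rho^n_{st}(\beta)$ are bounded away from zero uniformly in $\beta$. So $Y^n_s$ is continuous, and Proposition 1 applies.

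Fix a scenario for $s$, and write $r_{t,n}=\mu_n(t)/\mu_n(s)$. Let $c$ be the interpretation chosen at date $n$. By (2),

$$\mathbb E_{n-1}Y^n_s(\mu_n)\le\sum_{t\ne s}\sum_\beta\frac{\omega_\beta\,r_{t,n-1}^\beta}{\rho^n_{st}(\beta)}\sum_\theta c_s(\theta)^{1-\beta}c_t(\theta)^\beta\le Y^{n-1}_s(\mu_{n-1}).$$

So $Y^n_s(\mu_n)$ is a nonnegative supermartingale. Its initial value is at most $m/\mu_0(s)$. For every rational $\beta\in(0,1]$, it follows that

$$\mathbb E\,r_{t,n}^\beta\le\frac{m}{\omega_\beta\mu_0(s)}\,\rho^n_{st}(\beta),\qquad\sup_n\frac{r_{t,n}^\beta}{\rho^n_{st}(\beta)}<\infty\ \text{ almost surely}.\tag{9}$$

Taking $\beta=1$ bounds $\mathbb E[1/\mu_n(s)]$, and Markov's inequality gives reliability.

(i) If $\rho^n_{st}(1/2)\to0$ for all $s\ne t$, then (9) shows that dated CLF learns. Otherwise, take a pair $s\ne t$ with a positive limit. Let $(p_i,q_i)$ attain $\rho_{st}(\mathcal C^i,1/2)$.

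Kakutani (1948) shows that, for pairwise equivalent factors, the products $\bigotimes_ip_i$ and $\bigotimes_iq_i$ are equivalent if $\prod_i\sum_\theta\sqrt{p_i(\theta)q_i(\theta)}>0$. These products are the laws of a scenario for $s$ and a scenario for $t$. The event $\{\nu_n(s)\to1\}$ cannot have probability one under the first and zero under the second. So no method learns.

(ii) Suppose that an action other than $a(s)$ maximizes expected utility under $\mu_n$. That action is strictly worse than $a(s)$ in every state $t$ with $a(t)=a(s)$. So some $t$ with $a(t)\ne a(s)$ has $r_{t,n}\ge\kappa$, where $\kappa>0$ depends only on the decision problem.

By (9) and Markov's inequality, this event has probability at most a constant times $\rho_{st}(\mathcal C,\beta)^n$, for every rational $\beta\in(0,1]$. Since $\rho_{st}$ is continuous in $\beta$, the error is at most $e^{-n\chi+o(n)}$.

For the lower bound, take $s$ and $t$ with $a(s)\ne a(t)$ and $\chi_{st}=\chi$. The sum $\sum_\theta p(\theta)^{1-\beta}q(\theta)^\beta$ is concave in $(p,q)$ and convex in $\beta$. By the minimax theorem, some $p\in\mathcal C_s$ and $q\in\mathcal C_t$ satisfy

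$$\min_{\beta\in[0,1]}\sum_\theta p(\theta)^{1-\beta}q(\theta)^\beta=e^{-\chi}.$$

By the theorem of Chernoff (1952), the least sum of the two error probabilities in testing $p$ against $q$ from $n$ independent draws is $e^{-n\chi+o(n)}$. Any strategy defines such a test, which accepts $p$ when $a(s)$ is chosen. ∎

*Proof of Proposition 3.* (i) Use the scenarios from the proof of Theorem 2, and let $\mathbb E$ denote expectation under $\mathbb P_s$. Let $\tau$ be the duration. We may assume that $\mathbb E\,\tau<\infty$. Optional stopping gives

$$\sum_tw(t)\,\mathbb E\,\Lambda^t_\tau\le R_s\,\mathbb E\,\tau.$$

Let $E$ be the event that the procedure stops and names $s$. Then $\mathbb P_s(E)\ge1-\epsilon$ and $\mathbb P_t(E)\le\epsilon$. A change of measure gives $\mathbb E[e^{-\Lambda^t_\tau};E]\le\epsilon$ and $\mathbb E[e^{-\Lambda^t_\tau};E^c]\le1$. Jensen's inequality on $E$ and on $E^c$ yields

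$$\mathbb E\,\Lambda^t_\tau\ge\mathbb P_s(E)\log\frac{\mathbb P_s(E)}{\epsilon}+\mathbb P_s(E^c)\log\mathbb P_s(E^c)\ge(1-\epsilon)\log\frac1\epsilon-\log2.$$

Combining the two displays proves the claim.

(ii) Let $\epsilon'=\epsilon\min_t\mu_0(t)/(1+\delta)$. In state $s$, the procedure stops no later than $\tau_{\epsilon'}$, so Theorem 1(iii) bounds its expected duration. It names a wrong state only if $\mu_n(s)\le\epsilon'$ for some $n$. By Theorem 1(i), this has probability at most $\epsilon$. ∎

### 8.2 Appendix B: Proof of Theorem 5

Let $\Gamma$ be order independent, and let $\bar\mu$ be the uniform belief. For any $\mu\in\Delta^o(S)$, some unambiguous binary source has a signal with likelihood $\mu(s)$ in state $s$. This signal moves $\bar\mu$ to $\mu$. Exchanging it with a signal $\theta$ from $\mathcal C$ shows that

$$\Gamma(\mu,\mathcal C,\theta)(s)\propto\mu(s)\,e^{\psi_s(\theta)},\qquad\text{where }\psi_s(\theta)=\log\Gamma(\bar\mu,\mathcal C,\theta)(s).\tag{10}$$

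(i) Label three states and three signals $0,1,2$, with addition modulo three. Let $u$ be the uniform distribution on signals. Let $v_i$ be the point mass at $i$ minus $u$. Put

$$p_s=u+0.7\,v_s,\qquad q_s=u+0.4\,v_{s+1},$$

and let $\mathcal C_s$ be the segment from $p_s$ to $q_s$.

This segment lies in the cone with apex $u$ spanned by $v_s$ and $v_{s+1}$. The cones of $s$ and $s+1$ meet only along the ray in direction $v_{s+1}$. On that ray, $\mathcal C_s$ contains only $q_s$, and $\mathcal C_{s+1}$ contains only $p_{s+1}\ne q_s$. So the three segments are disjoint. Give any further states distinct singletons outside these segments. The source $\mathcal C=\prod_s\mathcal C_s$ is identified.

Under independent and identically distributed signals, (10) makes the log odds of $s$ against $s+1$ a random walk with increment $\xi_s=\psi_s-\psi_{s+1}$. A random walk with bounded increments tends to $+\infty$ almost surely only if its mean increment is positive. Learning therefore requires

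$$q_s\cdot\xi_s>0\quad\text{and}\quad p_{s+1}\cdot\xi_s<0\qquad\text{for }s=0,1,2.$$

Since $7q_s-4p_{s+1}=3u$, we obtain $u\cdot\xi_s>0$ for each $s$. This contradicts $\xi_0+\xi_1+\xi_2=0$.

(ii) Take $Y_s(\mu)=\sqrt{\mu(t)/\mu(s)}$, where $t$ is the other state. Condition (2) then does not depend on $\mu$. Choose one least favorable $c$ for each source and apply Bayes' rule to it. This rule is order independent. It is the Hellinger test of Le Cam and Birgé; see Goldenshluger, Juditsky and Nemirovski (2015).

If the source is identified, then $\rho=\sum_\theta\sqrt{c_s(\theta)c_t(\theta)}<1$. By (2), $\mathbb E\,Y_s(\mu_n)\le\rho^nY_s(\mu_0)$ in every scenario for $s$. These expectations are summable, so $\mu_n(s)\to1$ almost surely.

(iii) Let $S=\{1,2\}$, and let $u$ be uniform on three signals. Put

$$\mathcal C_1=\{u\},\qquad\mathcal C_2=\{(x,2x,1-3x):0.1\le x\le0.3\}.$$

This source is identified. By (10), each signal multiplies the odds $r_n$ of state 2 by a fixed number $\ell(\theta)$.

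Suppose that the rule is reliable. In state 1, $\mathbb P(r_n\ge y)\le Ky^{-\alpha}$ for each $\alpha<1$. Hence, for each $\beta\in(0,1)$, the moment

$$\mathbb E\,r_n^\beta=r_0^\beta\Big(\sum_\theta u(\theta)\ell(\theta)^\beta\Big)^n$$

is bounded in $n$. Letting $\beta\to1$ gives $\sum_\theta u(\theta)\ell(\theta)\le1$. In the same way, $\sum_\theta q(\theta)/\ell(\theta)\le1$ for every $q\in\mathcal C_2$.

Let $q^*$ minimize $D(q\|u)$ and let $q^\circ$ minimize $D(u\|q)$ over $\mathcal C_2$. These minima are $R_2$ and $R_1$. Attaining the speed $R_2$ under independent draws from $q^*$ requires $\sum_\theta q^*(\theta)\log\ell(\theta)\ge D(q^*\|u)$. Equivalently,

$$\sum_\theta q^*(\theta)\log\frac{u(\theta)\ell(\theta)}{q^*(\theta)}\ge0.$$

Since $\sum_\theta u(\theta)\ell(\theta)\le1$, Jensen's inequality forces $\ell=q^*/u$. Likewise, attaining $R_1$ forces $\ell=q^\circ/u$. So $q^*=q^\circ$.

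However, $q^\circ$ corresponds to the interior point $x=2/9$. At that point, the derivative of $D(q\|u)$ in $x$ is

$$\log\frac{4x^3}{(1-3x)^3}=\log\frac{32}{27}\ne0.$$

Hence $q^*\ne q^\circ$, a contradiction. ∎

## References

Blackwell, D. (1956): "An Analog of the Minimax Theorem for Vector Payoffs," *Pacific Journal of Mathematics*, 6.

Brandão, F., A. Harrow, J. Lee and Y. Peres (2020): "Adversarial Hypothesis Testing and a Quantum Stein's Lemma for Restricted Measurements," *IEEE Transactions on Information Theory*, 66.

Che, Y.-K., L. Li and T. Luo (2026): "Learning Against Nature: Minimax Regret and the Price of Robustness," arXiv:2602.15246.

Cheng, X. (2022): "Relative Maximum Likelihood Updating of Ambiguous Beliefs," *Journal of Mathematical Economics*, 99.

Cheng, X. (2023): "Improving Robust Decisions with Data," arXiv:2310.16281.

Chernoff, H. (1952): "A Measure of Asymptotic Efficiency for Tests of a Hypothesis Based on the Sum of Observations," *Annals of Mathematical Statistics*, 23.

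Chernoff, H. (1959): "Sequential Design of Experiments," *Annals of Mathematical Statistics*, 30.

Cripps, M. (2019): "Divisible Updating," working paper.

Epstein, L. and M. Schneider (2007): "Learning under Ambiguity," *Review of Economic Studies*, 74.

Fauß, M., A. Zoubir and H. V. Poor (2020): "Minimax Optimal Sequential Hypothesis Tests for Markov Processes," *Annals of Statistics*, 48.

Frick, M., R. Iijima and Y. Ishii: "Efficient Learning from Ambiguous Information," working paper.

Gilboa, I. and D. Schmeidler (1993): "Updating Ambiguous Beliefs," *Journal of Economic Theory*, 59.

Goldenshluger, A., A. Juditsky and A. Nemirovski (2015): "Hypothesis Testing by Convex Optimization," *Electronic Journal of Statistics*, 9.

Grünwald, P. (2023): "The E-Posterior," *Philosophical Transactions of the Royal Society A*, 381.

Grünwald, P. and A. P. Dawid (2004): "Game Theory, Maximum Entropy, Minimum Discrepancy and Robust Bayesian Decision Theory," *Annals of Statistics*, 32.

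Gul, F. and W. Pesendorfer (2018): "Evaluating Ambiguous Random Variables and Updating by Proxy," working paper.

Huber, P. and V. Strassen (1973): "Minimax Tests and the Neyman–Pearson Lemma for Capacities," *Annals of Statistics*, 1.

Johannsen, D. (2010): *Random Combinatorial Structures and Randomized Search Heuristics*, doctoral thesis, Saarland University.

Kakutani, S. (1948): "On Equivalence of Infinite Product Measures," *Annals of Mathematics*, 49.

Kamenica, E. and M. Gentzkow (2011): "Bayesian Persuasion," *American Economic Review*, 101.

Lambert, N. and Y. Shoham (2009): "Eliciting Truthful Answers to Multiple-Choice Questions," *ACM Conference on Electronic Commerce*.

Liang, Y. (2019): "Learning from Unknown Information Sources," working paper.

Modak, E., M. Bakshi, B. K. Dey and V. Prabhakaran (2025): "Sequential Adversarial Hypothesis Testing," arXiv:2511.10181.

Moscarini, G. and L. Smith (2002): "The Law of Large Demand for Information," *Econometrica*, 70.

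Naghshvar, M. and T. Javidi (2013): "Active Sequential Hypothesis Testing," *Annals of Statistics*, 41.

Nitinawarat, S., G. Atia and V. Veeravalli (2013): "Controlled Sensing for Multihypothesis Testing," *IEEE Transactions on Automatic Control*, 58.

Pires, C. (2002): "A Rule for Updating Ambiguous Beliefs," *Theory and Decision*, 53.

Reshidi, P., J. Thereze and M. Zhang (2025): "Asymptotic Learning with Ambiguous Information," *American Economic Journal: Microeconomics*.

Robbins, H. (1970): "Statistical Methods Related to the Law of the Iterated Logarithm," *Annals of Mathematical Statistics*, 41.

Shishkin, D. and P. Ortoleva (2023): "Ambiguous Information and Dilation: An Experiment," *Journal of Economic Theory*, 208.

Tang, R. (2020): "A Theory of Updating Ambiguous Information," arXiv:2012.13650.

Vovk, V., A. Takemura and G. Shafer (2005): "Defensive Forecasting," *AISTATS*.
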